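\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,paralist,bm,esint}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}^{1,2}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\p}{\bm{p}}
\newcommand{\Var}{\mathrm{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Necessary and sufficient conditions\\ for the spatial ergodicity of SPDEs}
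\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\partial_tu=\frac12\Delta u+\sigma(u)\eta$ on $\R^d$ with $u(0)\equiv1$. Here $\sigma$ is Lipschitz, $\sigma(1)\ne0$, and the Gaussian noise $\eta$ is white in time and homogeneous in space, with spectral measure $\mu$ and a correlation that may change sign. The equation is shown to be well posed under a translation-uniform version of Dalang's condition. At each fixed time $t>0$, the field $u(t)$ is then ergodic if and only if $\mu$ has no atoms, mixing if and only if $\mu$ is a Rajchman measure, and a factor of white noise if and only if $\mu$ is absolutely continuous. Earlier converses required $\sigma$ to be constant. We also obtain a version that puts no condition on $\mu$, a Poincar\'e inequality in terms of the concentration function of $\mu$, and the spatial ergodicity of the long-time limit throughout the weak-noise regime. The main step shows that an eigenfunction of the spatial shifts, with nonzero eigenfrequency and modulus one, cannot be Malliavin differentiable.
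\end{abstract}

\section{Introduction}

This article determines which noises make the solution of a parabolic stochastic PDE ergodic, or mixing, in its space variable. The question arose in the study of intermittency \cite{BC}. We consider
\begin{equation}\label{SHE}
\begin{cases}
\partial_tu=\frac12\Delta u+\sigma(u)\eta&\text{on }(0,\infty)\times\R^d,\\
u(0)\equiv1,
\end{cases}
\end{equation}
where $\sigma:\R\to\R$ has Lipschitz constant $L<\infty$. The noise $\eta$ is centered, Gaussian, and white in time, and its spatial correlation $f$ is an arbitrary nonzero nonnegative-definite distribution. By the Bochner--Schwartz theorem, $f(x)=\int\e^{i\xi\cdot x}\mu(\d\xi)$ for a symmetric tempered measure $\mu$, the \emph{spectral measure} of the noise. Thus, for real test functions $\psi$,
\[
\Var\,\eta(\psi)=\int_0^\infty\d t\int_{\R^d}\mu(\d\xi)\,|\hat\psi(t,\xi)|^2,
\qquad\text{where }\hat\psi(t,\xi):=\int_{\R^d}\e^{i\xi\cdot x}\psi(t,x)\,\d x.
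\]

When $f$ is a nonnegative measure, Dalang \cite{Dalang} solved \eqref{SHE} under the condition $\int(1+\|\xi\|^2)^{-1}\mu(\d\xi)<\infty$, which can also be written as
\begin{equation}\label{Dalang}
\int_1^\infty\mu(\B_r)\,r^{-3}\,\d r<\infty.
\end{equation}
Chen, Khoshnevisan, and Pu \cite[Theorem 1.1]{CKP} proved well posedness and spatial ergodicity for signed correlations $f=h*\tilde h$. There $\tilde h(x)=h(-x)$, and $h$ lies in an explicit class $\mathcal G_p(\R^d)$ of functions that are locally in $L^p$, $p>1$, and square integrable at infinity. Chen, Khoshnevisan, Nualart, and Pu \cite{CKNP} then showed that, when $f\ge0$ satisfies \eqref{Dalang}, the solution is spatially ergodic if $\mu\{0\}=0$. They also gave a sufficient condition for mixing. Their converses concern constant $\sigma$, for which $u$ is Gaussian and Maruyama's theorem \cite{Maruyama} applies. See \cite{NZ} for wave equations.

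We give criteria that are necessary and sufficient for every $\sigma$, at every single time, and without regard to the sign of $f$. Define the concentration function
\[
\M(r):=\sup_{\zeta\in\R^d}\mu(\B_r(\zeta))\qquad[r>0].
\]
Our hypothesis is that \eqref{Dalang} holds with the ball allowed to move:
\begin{equation}\label{U}
\int_1^\infty\M(r)\,r^{-3}\,\d r<\infty.
\end{equation}
This is the same as \eqref{Dalang} when $f\ge0$. It holds when $h\in\mathcal G_p(\R^d)$, and whenever $f$ is a bounded function. It is also the exact condition under which all bounded integrands have a stochastic convolution (Proposition \ref{pr:sharp}). Suprema over translates of $\mu$ were used earlier by Peszat and Zabczyk \cite{PZ} and Peszat \cite{Peszat}, and \eqref{U} is the parabolic form of a hypothesis of Conus and Dalang \cite{CD}.

Let $\p$ denote the heat kernel. We call a stationary field a \emph{factor of white noise} if it has the law of a translation-covariant measurable function of space-time white noise. Precise definitions are in \S\S\ref{sec:SC}--\ref{sec:spec}.

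\begin{theorem}\label{th:main}
Assume \eqref{U}. Then \eqref{SHE} has a unique solution $u$. It is spatially stationary and, for every $k\ge2$, it is continuous in $L^k(\P)$ and satisfies
\begin{equation}\label{moments}
\sup_{t\le T}\sup_{x\in\R^d}\|u(t,x)\|_k<\infty\qquad\text{for all }T>0.
\end{equation}
If $\sigma(1)\ne0$, then the following hold for each fixed $t>0$:
\begin{compactenum}
\item $u(t)$ is ergodic $\iff$ $u(t)$ is weakly mixing $\iff$ $\mu$ has no atoms;
\item $u(t)$ is mixing $\iff$ $u(t)$ is mixing of all orders $\iff$ $(\p_1*f)(x)\to0$ as $\|x\|\to\infty$;
\item $u(t)$ is a factor of white noise $\iff$ $\mu$ is absolutely continuous.
\end{compactenum}
\end{theorem}

The case $\sigma(1)=0$ is trivial, as then $u\equiv1$. In the two settings that were studied before, the theorem reads as follows.

\begin{corollary}\label{co:main}
\begin{compactenum}
\item If $f=h*\tilde h$ with $h\in\mathcal G_p(\R^d)$, then $u(t)$ is a factor of white noise, and is mixing of all orders, for every $t>0$.
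\item If $f\ge0$ satisfies \eqref{Dalang} and $\sigma(1)\ne0$, then $u(t)$ is ergodic for one $t>0$, and then for all $t>0$, if and only if $\mu\{0\}=0$.
\end{compactenum}
\end{corollary}

For special $\sigma$, \eqref{SHE} can be solved when \eqref{U} fails; rough fractional noise is an example \cite{BJQ}. Our second theorem puts no condition on $\mu$. It applies to any \emph{covariant} solution, that is, an $L^2(\P)$-continuous solution that is translated when the noise is translated. An $L^2(\P)$-continuous solution that is unique within a translation-invariant class is automatically covariant. Below, $\DD$ denotes the Malliavin--Sobolev space.

\begin{theorem}\label{th:general}
Let $\mu$ be arbitrary, let $\sigma(1)\ne0$, and let $u$ be a covariant solution of \eqref{SHE}. Then $u(t)$ is ergodic for all $t>0$ if and only if $\mu$ has no atoms. Parts 2 and 3 of Theorem \ref{th:main}, and the second equivalence in part 1, hold for each $t>0$. All of part 1 holds at each $t>0$ for which $u(t,0)\in\DD$.
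\end{theorem}

\begin{remark}
One case is left undecided. Suppose that \eqref{U} fails, that $\mu$ has atoms but none at the origin, and that a covariant solution exists which is not Malliavin differentiable. We prove that ergodicity then fails at arbitrarily small times, but not that it fails at every time.
\end{remark}

The sufficiency statements need no variance estimates: $u(t)$ is a covariant function of the noise, and it inherits the classical ergodic properties of Gaussian systems. The converses for weak mixing, mixing, and factors come from the first Wiener chaos of $u(t,0)$. The converse for ergodicity is more delicate, because a non-Gaussian ergodic field can have atoms in its spectral measure (Example \ref{ex:phase}). Such an atom would produce a random phase that is rotated by the shifts. We show that a phase in $\DD$ has a single-valued logarithm, and so cannot rotate.

Our estimates also yield a quantitative statement.

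\begin{theorem}[A Poincar\'e inequality]\label{th:Poincare}
Assume \eqref{U}, and fix $T>0$ and an integer $k\ge1$. Then
\begin{equation}\label{eq:Poincare}
\sup_{t\le T}\Var\bigg(\fint_{[0,N]^d}\e^{-i\zeta\cdot x}\prod_{j=1}^kg_j(u(t,x+z^j))\,\d x\bigg)\lesssim\M(1/N),
\end{equation}
uniformly for $N\ge1$, $\zeta,z^1,\dots,z^k\in\R^d$, and $1$-Lipschitz functions $g_j$ with $g_j(0)=0$. If $\sigma(1)\ne0$ and $t,R>0$ are fixed, then, uniformly for $N\ge1$ and $\|\zeta\|\le R$,
\begin{equation}\label{eq:lower}
\Var\bigg(\fint_{[0,N]^d}\e^{-i\zeta\cdot x}u(t,x)\,\d x\bigg)\gtrsim\mu(\B_{1/N}(\zeta)).
\end{equation}
\end{theorem}

If $f$ is a signed measure, then $\M(1/N)\lesssim N^{-d}|f|([-N,N]^d)$ by Lemma \ref{lem:compare}. So for each fixed $k$, \eqref{eq:Poincare} contains both Poincar\'e inequalities of \cite[Theorems 1.6 and 1.7]{CKNP}. It can be better by a power of $N$ (Example \ref{ex:chirp}). By \eqref{eq:lower} and Lemma \ref{lem:compare}, the order $\M(1/N)$ is attained at $\zeta=0$ when $f\ge0$. It is attained for a suitable $\zeta=\zeta(N)$ when $\mu$ has compact support.

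The paper is organized as follows. Section \ref{sec:examples} has examples. Section \ref{sec:U} discusses \eqref{U} and proves an inequality of large-sieve type, which replaces the positivity of $f$ in the theory of stochastic convolutions (\S\ref{sec:SC}). Well posedness and stationarity follow in \S\ref{sec:WP}. In \S\ref{sec:spec} we compare the spectra of the noise and the solution, and in \S\ref{sec:atoms} we prove Theorem \ref{th:general}. Theorems \ref{th:Poincare} and \ref{th:main} are proved in \S\ref{sec:Poincare}. Section \ref{sec:inv} treats the limit $t\to\infty$ and settles a question of Joseph, Khoshnevisan, Kim, and Mueller \cite{JKKM}.

As for notation, $\B_r(\zeta)$ is the closed ball of radius $r$ about $\zeta$, $\B_r:=\B_r(0)$, and $\p_t(x):=(2\pi t)^{-d/2}\exp(-\|x\|^2/(2t))$. We write $\|X\|_k$ for the $L^k(\P)$ norm, $\Var(X):=\E|X-\E X|^2$, and $\fint_E:=|E|^{-1}\int_E$. The symbols $\lesssim$, $\gtrsim$, and $\asymp$ denote inequalities up to constant factors.

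\section{Examples}\label{sec:examples}

Throughout this section $\sigma(1)\ne0$. In the first two examples $\mu$ is finite, so \eqref{U} holds.

\begin{example}\label{ex:phase}
Let $d=1$ and $f(x)=\cos x$, so that $\mu=\frac12(\delta_1+\delta_{-1})$. Although $\mu\{0\}=0$, there is no $t>0$ at which $u(t)$ is ergodic. Hence the criterion of \cite{CKNP} does not extend to signed $f$.

Here $\eta(\d t\,\d x)=\mathrm{Re}(\e^{-ix}\,\d B_t)\,\d x$ for a complex Brownian motion $B$. The field $X(x):=\mathrm{Re}(\e^{-ix}B_1)/|B_1|$ is a bounded covariant function of this noise. It has spectral measure $\mu/2$, and yet it is ergodic, being a cosine with a uniform phase. So part 1 of Theorem \ref{th:main} cannot follow from covariance and second-order information alone.
\end{example}

\begin{example}
Let $d=1$ and $f(x)=\prod_{n\ge1}\cos(3^{-n}x)$. Then $\mu$ is an atomless Cantor measure, and $f(2\pi3^m)=f(2\pi)\ne0$ for all integers $m\ge0$. So $u(t)$ is weakly mixing but not mixing. If instead $d\ge2$ and $\mu$ is the uniform measure on a sphere, then $u(t)$ is mixing of all orders but is not a factor of white noise.
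\end{example}

\begin{example}\label{ex:chirp}
Let $d=1$, $\beta\in(0,1)$, $h(x)=(1+|x|)^{-(1+\beta)/2}\cos(x^2)$, and $f=h*\tilde h$. By van der Corput's lemma $\hat h$ is bounded, so the variance in \eqref{eq:Poincare} is $O(N^{-1})$. The bound of \cite[Theorem 1.7]{CKNP} is a multiple of
\[
\frac1N\int_{-N}^N(|h|*|\tilde h|)(x)\,\d x\ge\frac1N\bigg(\int_{-N/2}^{N/2}|h(x)|\,\d x\bigg)^2\asymp N^{-\beta}.
\]
\end{example}

It is suggested in \cite[\S2]{CKP} that ergodicity might fail for some $f=h*\tilde h$. By Theorem \ref{th:general}, this cannot happen for a covariant solution when $\mu$ has the density $(2\pi)^{-d}|\hat h|^2$, as it does for $h\in L^1(\R^d)+L^2(\R^d)$.

\section{On Condition (\ref{U})}\label{sec:U}

We mostly work with the following smoothed form of $\M$, which is nonincreasing in $s$:
\[
\kappa(s):=\sup_{\zeta\in\R^d}\int_{\R^d}\e^{-s\|\xi-\zeta\|^2/2}\,\mu(\d\xi)\qquad[s>0].
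\]

\begin{lemma}\label{lem:kappa}
We have $\M(2r)\lesssim\M(r)$ and $\kappa(s)\asymp\M(s^{-1/2})$, with constants that depend only on $d$. Hence \eqref{U} holds if and only if $\int_0^1\kappa(s)\,\d s<\infty$. In that case $\int_0^\infty\e^{-\beta s}\kappa(s)\,\d s\to0$ as $\beta\to\infty$.
\end{lemma}

\begin{proof}
The first bound follows by covering a ball with balls of half its radius. Clearly $\kappa(s)\ge\e^{-1/2}\M(s^{-1/2})$. For the reverse bound, tile $\R^d$ with cubes of diameter $s^{-1/2}$. Each has mass at most $\M(s^{-1/2})$, and the sum over the cubes of the maxima of the Gaussian weight is bounded in terms of $d$. The remaining claims follow from the substitution $r=s^{-1/2}$ and dominated convergence.
\end{proof}

\begin{lemma}\label{lem:compare}
Suppose that $f$ is a signed measure whose total variation $|f|$ is tempered. Then
\[
\kappa(s)\le\int\p_s\,\d|f|\qquad\text{and}\qquad\M(1/N)\lesssim N^{-d}|f|([-N,N]^d)
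\]
for all $s,N>0$. If $f\ge0$, then $\kappa(s)=\int\e^{-s\|\xi\|^2/2}\mu(\d\xi)$ and $\M(r)\asymp\mu(\B_r)$.
\end{lemma}

\begin{proof}
For every Schwartz function $\phi\ge0$ and every $\zeta$,
\[
\bigg|\int\hat\phi(\xi-\zeta)\,\mu(\d\xi)\bigg|=\bigg|\int\e^{-i\zeta\cdot x}\phi(x)\,f(\d x)\bigg|\le\int\phi\,\d|f|.
\]
Equality holds at $\zeta=0$ when $f\ge0$. The choice $\phi=\p_s$ gives both claims about $\kappa$. Next let $\chi:=\chi_0*\chi_0$, where $\chi_0$ is a smooth even probability density supported in $\B_{1/2}$. Then $\chi$ and $\hat\chi$ are nonnegative, and are bounded below on some ball $\B_c$. The choice $\phi=N^{-d}\chi(\cdot/N)$ gives $\M(c/N)\lesssim N^{-d}|f|(\B_N)$. When $f\ge0$, the choice $\hat\phi=\chi(\cdot/r)$ gives $\M(cr)\lesssim\mu(\B_r)$. Lemma \ref{lem:kappa} removes the factor $c$.
\end{proof}

The next lemma is the main tool for signed correlations. Its proof is the duality argument behind the Bombieri--Selberg form of the large sieve; see \cite{Montgomery}.

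\begin{lemma}\label{lem:sieve}
Let $r>0$ and $c\in\R^d$, and suppose $\kappa(r)<\infty$. Then
\begin{equation}\label{sieve}
\int|\hat\phi|^2\,\d\mu\le\kappa(r)\int\frac{|\phi(y)|^2}{\p_r(y-c)}\,\d y
\end{equation}
for every measurable $\phi$ that makes the right side finite. Consequently, if $k\ge2$ and $\phi$ is a measurable random field with $\|\phi(y)\|_k\le a\,\p_r(y-c)$ for all $y$, then
\begin{equation}\label{sieve:k}
\bigg\|\int|\hat\phi|^2\,\d\mu\bigg\|_{k/2}\le a^2\kappa(r).
\end{equation}
\end{lemma}

\begin{proof}
Translating $\phi$ does not change $|\hat\phi|$, so let $c=0$. The Cauchy--Schwarz inequality shows that $\phi\in L^1(\R^d)$. For bounded, compactly supported $b$, put $\check b(y):=\int\e^{i\xi\cdot y}b(\xi)\mu(\d\xi)$. Since $2|b(\xi)b(\xi')|\le|b(\xi)|^2+|b(\xi')|^2$,
\[
\int\p_r|\check b|^2\,\d y=\iint b(\xi)\overline{b(\xi')}\,\e^{-r\|\xi-\xi'\|^2/2}\,\mu(\d\xi)\mu(\d\xi')\le\kappa(r)\int|b|^2\,\d\mu.
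\]
Therefore
\[
\bigg|\int b\hat\phi\,\d\mu\bigg|^2=\bigg|\int\phi\check b\,\d y\bigg|^2\le\kappa(r)\int|b|^2\,\d\mu\int\frac{|\phi|^2}{\p_r}\,\d y.
\]
Take $b=\overline{\hat\phi}\,\bm1_{\B_R}$ and let $R\to\infty$ to obtain \eqref{sieve}. Minkowski's inequality in $L^{k/2}(\P)$ then gives \eqref{sieve:k}.
\end{proof}

\section{Stochastic convolutions}\label{sec:SC}

Let $\HH_0$ be the real Hilbert space of all $a\in L^2(\mu)$ with $a(-\xi)=\overline{a(\xi)}$, and let $\HH:=L^2(\R_+;\HH_0)$. Fourier transforms of real test functions are dense in $\HH$. Hence $W(\hat\psi):=\eta(\psi)$ defines an isonormal process $W$ on $\HH$, that is, a cylindrical Brownian motion on $\HH_0$. All random variables are assumed to be measurable with respect to $W$, and $\{\mathcal F_t\}$ is its augmented filtration.

Let $\Phi$ be a real predictable field such that $\Phi(s,\cdot)\in L^1(\R^d)$ for a.e.\ $(\omega,s)$ and $\hat\Phi\in L^2(\Omega;\HH)$. We define $\int\Phi\,\d\eta$ to be the It\^o integral $\int\hat\Phi\,\d W$. This agrees with the Walsh--Dalang integral used in \cite{CKNP,CKP,Dalang}; see \cite{DQ}. Write
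\[
(\p\circledast Z\eta)(t,x):=\int_{(0,t)\times\R^d}\p_{t-s}(x-y)Z(s,y)\,\eta(\d s\,\d y).
\]
A \emph{solution} of \eqref{SHE} is a predictable field $u$ that satisfies \eqref{moments} with $k=2$ and $u(t,x)=1+(\p\circledast\sigma(u)\eta)(t,x)$ a.s.\ for each $(t,x)$. Uniqueness is understood up to modification.

Suppose that $\Phi$ is predictable and $\|\Phi(s,y)\|_k\le a(s)\p_{r(s)}(y-c(s))$ for nonrandom $a,r,c$. The Burkholder--Davis--Gundy inequality, with the constant of \cite{CK}, Minkowski's inequality, and \eqref{sieve:k} give
\begin{equation}\label{BDG}
\bigg\|\int\Phi\,\d\eta\bigg\|_k^2\le4k\int_0^\infty a(s)^2\kappa(r(s))\,\d s\qquad[k\ge2].
\end{equation}
The integral is defined whenever the right side is finite. Following \cite{FK}, set
\[
\NN_{\beta,k}(Z):=\sup_{t\ge0}\sup_{x\in\R^d}\e^{-\beta t}\|Z(t,x)\|_k.
\]

\begin{lemma}[A stochastic Young inequality]\label{lem:Young}
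Assume \eqref{U}, and let $\beta>0$ and $k\ge2$. If $Z$ is predictable and $\NN_{\beta,k}(Z)<\infty$, then $\p\circledast Z\eta$ is defined and $L^k(\P)$-continuous, and
\[
\NN_{\beta,k}(\p\circledast Z\eta)\le\rho_{\beta,k}\,\NN_{\beta,k}(Z),
\qquad\text{where }\rho_{\beta,k}^2:=4k\int_0^\infty\e^{-2\beta s}\kappa(s)\,\d s.
\]
\end{lemma}

\begin{proof}
The inequality is \eqref{BDG} with $a(s)=\e^{\beta s}\NN_{\beta,k}(Z)\bm1_{\{s<t\}}$, $r(s)=t-s$, and $c(s)=x$. For continuity, fix $0<\varepsilon<t<T$ and let $(t',x')\to(t,x)$. By \eqref{BDG}, the times $s>t-\varepsilon$ contribute $O(\int_0^{2\varepsilon}\kappa)$ to the squared $L^k(\P)$ norm of each of the two integrals. Uniformly for $s\le t-\varepsilon$ and $y\in\R^d$,
\[
|\p_{t'-s}(x'-y)-\p_{t-s}(x-y)|\le o(1)\,\p_{2T}(x-y).
\]
So \eqref{BDG} shows that the remaining parts differ by $o(1)$. Now let $\varepsilon\downarrow0$. Continuity at $t=0$ is immediate from \eqref{BDG}.
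\end{proof}

\begin{proposition}\label{pr:sharp}
If \eqref{U} fails, then there is a bounded nonrandom $Z$ for which $(\p\circledast Z\eta)(1,0)$ is not defined.
\end{proposition}

\begin{proof}
For each $n\ge0$ choose $\zeta_n$ such that
\[
\int\e^{-2^{-n}\|\xi-\zeta_n\|^2}\mu(\d\xi)\ge b_n:=2^n\wedge\tfrac12\kappa(2^{1-n}).
\]
Put $Z(1-s,y):=\e^{-i\zeta_n\cdot y}$ for $2^{-n-1}<s\le2^{-n}$. The Fourier transform of the integrand has squared $L^2(\d s\times\mu)$ norm at least $\sum_n2^{-n-1}b_n$. This sum diverges because $\int_0^1\kappa=\infty$. So the real part or the imaginary part of $Z$ has the required property.
\end{proof}

\section{Well posedness and stationarity}\label{sec:WP}

Translation by $x$ acts on $\HH$ through the orthogonal map $(U_xa)(s,\xi):=\e^{i\xi\cdot x}a(s,\xi)$. It acts on random variables through the operator $T_x$ determined by
\[
T_x\,G(W(a_1),W(a_2),\dots):=G(W(U_xa_1),W(U_xa_2),\dots).
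\]
The $T_x$ preserve joint laws and the filtration. They form a strongly continuous unitary group on $L^2(\P)$. In particular, every field of the form $\{T_xF\}_{x\in\R^d}$ is stationary.

By the martingale representation theorem, each $F\in L^2(\P)$ equals $\E F+\int\nabla F\,\d W$ for a unique predictable $\nabla F$. We extend $\nabla$ linearly to complex $F$, so that $\nabla F\in L^2(\P\times\d s\times\mu)$. Then
\begin{equation}\label{nabla}
\nabla\bar F(s,\xi)=\overline{\nabla F(s,-\xi)}\qquad\text{and}\qquad
\nabla(T_xF)(s,\xi)=\e^{i\xi\cdot x}\,T_x[\nabla F(s,\xi)].
\end{equation}
The first identity follows from the definition of $\HH_0$. The second is clear for integrals of elementary processes, and extends by isometry.

\begin{definition}
A field $Z$ is \emph{covariant} if it is $L^2(\P)$-continuous and $Z(t,x)=T_xZ(t,0)$ a.s.\ for each $(t,x)$.
\end{definition}

\begin{theorem}\label{th:exist}
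Under \eqref{U}, equation \eqref{SHE} has a unique solution. It is covariant and, for all $k\ge2$, it is $L^k(\P)$-continuous and satisfies \eqref{moments}.
\end{theorem}

\begin{proof}
Given $k$, use Lemma \ref{lem:kappa} to choose $\beta$ with $L\rho_{\beta,k}\le\frac12$. Consider the Banach space of predictable, $L^k(\P)$-continuous fields with finite $\NN_{\beta,k}$ norm. By Lemma \ref{lem:Young}, $Z\mapsto1+\p\circledast\sigma(Z)\eta$ is a contraction of this space. (An adapted $L^2(\P)$-continuous field has a predictable modification.) Its fixed point is a solution.

The same estimate with $k=2$, restricted to $[0,T]$, shows that any two solutions agree. In particular, the fixed point does not depend on $k$. Finally, \eqref{nabla} and the substitution $y\mapsto y-x$ show that the contraction preserves covariant fields. These form a closed set that contains the constant $1$, so the fixed point is covariant.
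\end{proof}

\section{The spectra of the noise and the solution}\label{sec:spec}

Condition \eqref{U} is not assumed in this section or the next. By Stone's theorem, $T_x=\int\e^{i\lambda\cdot x}\,\Pi(\d\lambda)$ for a projection-valued measure $\Pi$ on $\R^d$. The \emph{spectral measure} of $F\in L^2(\P)$ is $\nu_F(\cdot):=\|\Pi(\cdot)F\|_2^2$. The projection $\Pi_\lambda:=\Pi(\{\lambda\})$ satisfies
\begin{equation}\label{Pi}
T_x\Pi_\lambda=\Pi_\lambda T_x=\e^{i\lambda\cdot x}\Pi_\lambda,\qquad
\Pi_\lambda F=\lim_{N\to\infty}\fint_{[0,N]^d}\e^{-i\lambda\cdot x}\,T_xF\,\d x\quad\text{in }L^2(\P).
\end{equation}

Let $X=\{T_xF\}_{x\in\R^d}$, and let $L^2(X)$ be the space of $X$-measurable elements of $L^2(\P)$. By \eqref{Pi}, every $\Pi_\lambda$ maps $L^2(X)$ into itself. The usual notions take the following form.
\begin{compactitem}
\item $X$ is \emph{ergodic} if $\Pi_0G=\E G$ for all $G\in L^2(X)$.
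\item $X$ is \emph{weakly mixing} if $\nu_{G-\E G}$ has no atoms for all $G\in L^2(X)$. This implies ergodicity.
\item $X$ is \emph{mixing of order $k$} if $\E\prod_{j\le k}T_{x_j}G_j\to\prod_{j\le k}\E G_j$ as $\min_{i\ne j}\|x_i-x_j\|\to\infty$, for all bounded $G_j\in L^2(X)$. \emph{Mixing} means mixing of order $2$.
\item $X$ is a \emph{factor of white noise} if it has the same law as a field $\{T'_xF'\}$ built in this way from the noise with spectral measure $(2\pi)^{-d}\d\xi$.
\end{compactitem}
By \cite{OW}, the translations by $\mathbb Z^d$ of a factor of white noise form a Bernoulli system. We do not use this fact.

A measure $\nu$ is \emph{Rajchman} if $\int\e^{i\xi\cdot x}g(\xi)\nu(\d\xi)\to0$ as $\|x\|\to\infty$ for every $g\in L^1(\nu)$. Trigonometric polynomials are dense in $L^1$ of any finite measure, so it is enough to check this for one strictly positive $g\in L^1(\nu)$. In particular, $\mu$ is Rajchman if and only if $\p_1*f$ vanishes at infinity.

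The next proposition is the classical ergodic theory of Gaussian systems \cite{CFS,Maruyama,UZ}. We recall the proof in our setting. Let $\mu_0$ be a probability measure equivalent to $\mu$.

\begin{proposition}\label{pr:Gauss}
Let $F\in L^2(\P)$ and $X:=\{T_xF\}$. Then $\nu_{F-\E F}\ll\sum_{n\ge1}2^{-n}\mu_0^{*n}$. Moreover:
\begin{compactenum}
\item If $\mu$ has no atoms, then $X$ is weakly mixing.
\item If $\mu$ is Rajchman, then $X$ is mixing of all orders.
\item If $\mu$ is absolutely continuous, then $X$ is a factor of white noise.
\end{compactenum}
\end{proposition}

\begin{proof}
The Wiener chaoses are orthogonal and invariant under $T_x$. So $\nu_F$ is the sum of the spectral measures of the chaos components of $F$. On a multiple integral $I_n(a)$ with symmetric kernel, $T_x$ multiplies $a$ by $\e^{i(\xi_1+\dots+\xi_n)\cdot x}$. Therefore $\nu_{I_n(a)}$ is the image of $n!\,|a|^2(\d s\times\mu)^n$ under the map to $\xi_1+\dots+\xi_n$, and it is absolutely continuous with respect to $\mu_0^{*n}$. This proves the first claim. Part 1 follows because convolution powers of an atomless measure are atomless.

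If $\mu$ is Rajchman, then $\langle U_xa,b\rangle_\HH\to0$ as $\|x\|\to\infty$, for all $a,b\in\HH$. Hence
\[
\E\prod_{j\le k}T_{x_j}\e^{iW(a_j)}=\exp\Big(-\tfrac12\Big\|\sum_{j\le k}U_{x_j}a_j\Big\|_\HH^2\Big)\to\prod_{j\le k}\E\,\e^{iW(a_j)}.
\]
These exponentials span a dense subspace of $L^k(\P)$, so part 2 follows from H\"older's inequality.

Finally, suppose $\mu(\d\xi)=(2\pi)^{-d}q(\xi)\,\d\xi$, with $q$ even, and let $W'$ be the isonormal process of white noise. Then $a\mapsto W'(\sqrt q\,a)$ is a copy of $W$. Multiplication by $\sqrt q$ commutes with $U_x$, which gives part 3.
\end{proof}

Now let $u$ be a covariant solution, and define
\[
S(s):=\sigma(u(s,0))\qquad\text{and}\qquad\nu_t:=\nu_{u(t,0)-1}.
\]
The process $S$ is $L^2(\P)$-continuous, with $S(0)=\sigma(1)$. The equation for $u(t,0)$ says that $\E u(t,0)=1$ and
\begin{equation}\label{nabla:u}
\nabla u(t,0)(s,\xi)=\bm1_{\{s<t\}}\int_{\R^d}\e^{i\xi\cdot y}\p_{t-s}(y)\,T_yS(s)\,\d y.
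\end{equation}

\begin{lemma}\label{lem:first}
If $\sigma(1)\ne0$ and $t>0$, then $\nu_t(\d\xi)\ge w_t(\xi)\mu(\d\xi)$ for a continuous, strictly positive function $w_t$. In particular, $\mu\ll\nu_t$.
\end{lemma}

\begin{proof}
It\^o's isometry gives $\E[FW(a)]=\langle\E\nabla F,a\rangle_\HH$ for real $F$. So the first chaos component of $F$ is $W(\E\nabla F)$. By \eqref{nabla:u}, for $F=u(t,0)$ its kernel is $\bm1_{\{s<t\}}\e^{-(t-s)\|\xi\|^2/2}\,\E S(s)$. The spectral measure of this component is $w_t\mu$, where
\[
w_t(\xi):=\int_0^t[\E S(s)]^2\,\e^{-(t-s)\|\xi\|^2}\,\d s.
\]
This is positive because $\E S(s)\to\sigma(1)$ as $s\downarrow0$. The other chaoses add nonnegative measures.
\end{proof}

\section{Atoms prevent ergodicity}\label{sec:atoms}

Let $D$ denote the Malliavin derivative with respect to $W$. We use the following facts from \cite[Chapter 1]{Nualart}: the chain rule; the Poincar\'e inequality $\Var(F)\le\E\|DF\|_\HH^2$; and the description of $\DD$ as the set of $F$ whose chaos components $J_nF$ satisfy $\sum_nn\|J_nF\|_2^2<\infty$. The operators $T_x$ and $\Pi_\lambda$ are contractions that commute with each $J_n$. Therefore they preserve the complexified space $\DD$.

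The next lemma is a Wiener-space version of the lifting theorem of Bethuel and Zheng \cite{BZ} for circle-valued maps in $W^{1,2}$. We adapt the closed-form proof described in \cite{BBM}. The exactness of closed forms on Wiener space is due to Shigekawa \cite{Shigekawa}, and we prove the case that we need.

\begin{lemma}\label{lem:lift}
If $Z\in\DD$ and $|Z|=1$ a.s., then $Z=c\,\e^{i\Theta}$ for a constant $c$ and a real $\Theta\in\DD$.
\end{lemma}

\begin{proof}
Write $Z=X+iY$ and put $\alpha:=X\,DY-Y\,DX\in L^2(\Omega;\HH)$. Differentiating $X^2+Y^2=1$ gives $X\,DX+Y\,DY=0$. Hence
\begin{equation}\label{DXDY}
DX=-Y\alpha,\qquad DY=X\alpha,\qquad DZ=iZ\alpha.
\end{equation}

We first show that $\alpha$ is closed. Fix an orthonormal basis $\{e_j\}$ of $\HH$, and let $N_j:=W(e_j)$, $D_j:=\langle D,e_j\rangle$, and $\alpha_j:=\langle\alpha,e_j\rangle$. Let $j,l\le n$ and $G=g(N_1,\dots,N_n)$ with $g\in C_c^\infty(\R^n)$. Then $G$ and $\delta_jG:=N_jG-D_jG$ are bounded. For smooth cylindrical $X$ and $Y$, Gaussian integration by parts gives
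\[
\E\big[(XD_lY-YD_lX)\,\delta_jG-(XD_jY-YD_jX)\,\delta_lG\big]=2\,\E\big[G\,(D_jX\,D_lY-D_lX\,D_jY)\big].
\]
Both sides are continuous bilinear forms on $\DD\times\DD$, so the identity holds for our $X$ and $Y$. By \eqref{DXDY}, its right side is then zero. Thus $\E[\alpha_l\,\delta_jG]=\E[\alpha_j\,\delta_lG]$.

Let $\gamma_n$ be the standard normal density on $\R^n$, and define $b_l\in L^2(\gamma_n)$ by
\[
b_l(N_1,\dots,N_n)=\E[\alpha_l\mid N_1,\dots,N_n].
\]
We have just shown that $\int b_l\,\partial_j(g\gamma_n)\,\d x=\int b_j\,\partial_l(g\gamma_n)\,\d x$ for all $g\in C_c^\infty(\R^n)$. That is, $\partial_jb_l=\partial_lb_j$ as distributions on $\R^n$. So $(b_1,\dots,b_n)$ is the gradient of some $\varphi_n\in W^{1,2}_{\rm loc}(\R^n)$. By the Poincar\'e inequality, the truncations $(-m)\vee\varphi_n\wedge m$ have bounded variances under $\gamma_n$. Their medians are also bounded, so $\varphi_n\in L^2(\gamma_n)$ by Fatou's lemma.

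Subtract a constant so that $\Theta_n:=\varphi_n(N_1,\dots,N_n)$ is centered. Then $\Theta_n\in\DD$, and martingale convergence gives
\[
D\Theta_n=\sum_{l\le n}\E[\alpha_l\mid N_1,\dots,N_n]\,e_l\longrightarrow\alpha\qquad\text{in }L^2(\Omega;\HH).
\]
By the Poincar\'e inequality, $\Theta_n$ converges in $\DD$ to some $\Theta$ with $D\Theta=\alpha$. Finally, \eqref{DXDY} gives $D(Z\e^{-i\Theta})=0$, so $Z\e^{-i\Theta}$ is constant.
\end{proof}

\begin{proposition}\label{pr:noeigen}
If $F\in\DD$ and $\{T_xF\}$ is ergodic, then $\nu_{F-\E F}$ has no atoms.
\end{proposition}

\begin{proof}
Ergodicity excludes an atom at $0$. Suppose that $\Pi_\lambda F\ne0$ for some $\lambda\ne0$. By \eqref{Pi}, $|\Pi_\lambda F|$ is shift invariant and measurable with respect to $\{T_xF\}$. So it is a positive constant. Therefore $Z:=\Pi_\lambda F/|\Pi_\lambda F|$ belongs to $\DD$, has modulus one, and satisfies $T_xZ=\e^{i\lambda\cdot x}Z$.

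Write $Z=c\,\e^{i\Theta}$ as in Lemma \ref{lem:lift}. Fix $x$ and put $V:=T_x\Theta-\Theta\in\DD$. Then $\e^{iV}=\e^{i\lambda\cdot x}$ is constant, so $DV=0$ by the chain rule. Hence $V=\E V=0$. This shows that $\e^{i\lambda\cdot x}=1$ for every $x$, which contradicts $\lambda\ne0$.
\end{proof}

When differentiability is not available, we use the martingale structure of the equation.

\begin{proposition}\label{pr:small}
Let $u$ be a covariant solution, let $\sigma(1)\ne0$, and suppose that $\mu$ has an atom. Then for every $\delta>0$ there is $t\in(0,\delta)$ such that $u(t)$ is not ergodic.
\end{proposition}

\begin{proof}
Let $\mu\{\lambda\}>0$. By Lemma \ref{lem:first}, $\nu_t\{\lambda\}>0$ for all $t>0$. If $\lambda=0$, this excludes ergodicity at every $t>0$. So let $\lambda\ne0$.

Equations \eqref{nabla} and \eqref{Pi} give $\nabla(\Pi_\lambda F)(s,\xi)=\Pi_{\lambda-\xi}[\nabla F(s,\xi)]$ for a.e.\ $(s,\xi)$. Apply this to \eqref{nabla:u}, and use $\Pi_{\lambda-\xi}T_y=\e^{i(\lambda-\xi)\cdot y}\Pi_{\lambda-\xi}$. The result is
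\[
M_t:=\e^{t\|\lambda\|^2/2}\,\Pi_\lambda u(t,0)=\int_0^t\Psi\,\d W,
\qquad\text{where }\Psi(s,\xi):=\e^{s\|\lambda\|^2/2}\,\Pi_{\lambda-\xi}S(s).
\]
Since $\Psi$ does not depend on $t$, we may take $M$ to be a continuous complex martingale. By It\^o's formula and \eqref{nabla}, the local martingale part of $|M|^2$ has the integrand
\begin{equation}\label{integrand}
\overline{M_s}\,\Psi(s,\xi)+M_s\,\overline{\Psi(s,-\xi)}.
\end{equation}

Suppose that $u(t)$ is ergodic for every $t\in(0,\delta)$. Because $|M_t|$ is shift invariant and $u(t)$-measurable,
\[
|M_t|^2=\E|M_t|^2=\e^{t\|\lambda\|^2}\nu_t\{\lambda\}>0.
\]
By continuity, this holds a.s.\ for all $t\in(0,\delta)$ at once. So $|M|^2$ is nondecreasing on $(0,\delta)$, and its local martingale part vanishes there. Hence \eqref{integrand} is zero for $(\P\times\d s\times\mu)$-almost every $(\omega,s,\xi)$ with $s<\delta$. We may set $\xi=\lambda$, since $\pm\lambda$ are atoms. As $M_s\ne0$, we find that
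\[
|\Pi_0S(s)|=|\Pi_{2\lambda}S(s)|\qquad\text{a.s., for a.e.\ }s\in(0,\delta).
\]
As $s\downarrow0$, $S(s)\to\sigma(1)$ in $L^2(\P)$. The left side therefore tends to $|\sigma(1)|$ and the right side tends to $0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
Proposition \ref{pr:Gauss}, with $F=u(t,0)$, shows that each condition on $\mu$ implies the stated properties of $u(t)$. For the converses, recall that $\mu\ll\nu_t$ by Lemma \ref{lem:first}.

If $u(t)$ is weakly mixing, then $\nu_t$ has no atoms, and so neither does $\mu$. The same holds if $u(t)$ is ergodic and $u(t,0)\in\DD$, by Proposition \ref{pr:noeigen}. If $u(t)$ is ergodic for all $t>0$, then $\mu$ has no atoms by Proposition \ref{pr:small}.

If $u(t)$ is mixing, then truncation shows that $\int\e^{i\xi\cdot x}\nu_t(\d\xi)=\mathrm{Cov}(u(t,x),u(t,0))\to0$ as $\|x\|\to\infty$. So $\nu_t$ is Rajchman, and hence so is $\mu$.

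If $u(t)$ is a factor of white noise, then $\nu_t$ is the spectral measure of a centered square-integrable functional of white noise. By the first claim of Proposition \ref{pr:Gauss}, $\nu_t$ is absolutely continuous, and hence so is $\mu$.
\end{proof}

\section{A Poincar\'e-type inequality}\label{sec:Poincare}

In this section \eqref{U} holds, and $u$ is the solution from Theorem \ref{th:exist}. Choose $\sigma_n\in C^1(\R)$ with $|\sigma_n'|\le L$ and $|\sigma_n-\sigma|\le2^{-n}$. Define
\[
u_0\equiv1,\qquad u_{n+1}:=1+\p\circledast\sigma_n(u_n)\eta.
\]
Given $k\ge2$, choose $\beta>0$ so large that
\begin{equation}\label{beta}
8kL^2\int_0^\infty\e^{-2\beta v}\kappa(v/2)\,\d v\le\tfrac14.
\end{equation}
Then $L\rho_{\beta,k}\le\frac12$, and Lemma \ref{lem:Young} gives $\NN_{\beta,k}(u_{n+1}-u)\le\frac12\NN_{\beta,k}(u_n-u)+2^{-n}\rho_{\beta,k}$. Consequently,
\begin{equation}\label{un}
\NN_{\beta,k}(u_n-u)\to0\qquad\text{and}\qquad C_0:=\sup_n\NN_{\beta,k}(\sigma_n(u_n))<\infty.
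\end{equation}

For $f\ge0$, heat-kernel bounds of the following type appear in \cite{CH,CKNP}. We follow their Brownian-bridge factorization, with Lemma \ref{lem:sieve} in place of positivity.

\begin{lemma}\label{lem:D}
Each $u_n(t,x)$ belongs to $\DD$. Its derivative is the Fourier transform, in $y$, of a random function $A_n(t,x;s,y)$ that vanishes for $s\ge t$ and satisfies
\begin{equation}\label{An}
\|A_n(t,x;s,y)\|_k\le2C_0\,\e^{\beta t}\,\p_{t-s}(x-y)\qquad[s<t].
\end{equation}
Moreover, $u(t,x)\in\DD$.
\end{lemma}

\begin{proof}
Let $A_0:=0$, and for $s<t$ define
\begin{align*}
A_{n+1}(t,x;s,y):={}&\p_{t-s}(x-y)\,\sigma_n(u_n(s,y))\\
&+\int_{(s,t)\times\R^d}\p_{t-r}(x-z)\,\sigma_n'(u_n(r,z))\,A_n(r,z;s,y)\,\eta(\d r\,\d z).
\end{align*}
As usual, we take versions that are jointly measurable and are predictable in $(t,x)$. We argue by induction, and assume the assertions for $n$.

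Put $\tau:=(t-r)(r-s)/(t-s)$ and $c:=y+(x-y)(r-s)/(t-s)$. Then
\[
\p_{t-r}(x-z)\,\p_{r-s}(z-y)=\p_{t-s}(x-y)\,\p_\tau(z-c).
\]
If $v:=(t-r)\wedge(r-s)$, then $\tau\ge v/2$ and $t-r\ge v$. So by \eqref{BDG}, the squared $L^k(\P)$ norm of the stochastic integral is at most
\[
4kL^2\big[2C_0\p_{t-s}(x-y)\big]^2\int_s^t\e^{2\beta r}\kappa(\tau)\,\d r
\le\big[2C_0\e^{\beta t}\p_{t-s}(x-y)\big]^2\cdot8kL^2\int_0^\infty\e^{-2\beta v}\kappa(v/2)\,\d v.
\]
Together with \eqref{beta} and \eqref{un}, this proves \eqref{An} for $n+1$. Note that \eqref{An} and \eqref{sieve:k} imply
\begin{equation}\label{Dbound}
\Big\|\,\|\hat A_n(t,x)\|_\HH\Big\|_k^2\le4C_0^2\,\e^{2\beta t}\int_0^t\kappa(s)\,\d s.
\end{equation}

It remains to identify the derivative. Fix $(t,x)$, and let $\mathcal K$ be the $L^2$ space of the finite measure $\kappa(t-r)\p_{t-r}(x-z)\,\d r\,\d z$ on $(0,t)\times\R^d$. By \eqref{sieve}, the map that sends $Z$ to the spatial Fourier transform of $\p_{t-r}(x-z)Z(r,z)$ is bounded from $\mathcal K$ to $\HH$. By the chain rule and \eqref{Dbound}, $\sigma_n(u_n)\in\DD(\mathcal K)$. So the integrand $\Psi$ in $u_{n+1}(t,x)=1+\int\Psi\,\d W$ belongs to $\DD(\HH)$.

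The rule for differentiating It\^o integrals \cite[\S1.3]{Nualart} now shows that $u_{n+1}(t,x)\in\DD$. It also gives, for $a\in\HH$ and $D_a:=\langle D,a\rangle_\HH$,
\[
D_au_{n+1}(t,x)=\langle\Psi,a\rangle_\HH+\int_{(0,t)\times\R^d}\p_{t-r}(x-z)\,\sigma_n'(u_n(r,z))\,D_au_n(r,z)\,\eta(\d r\,\d z).
\]
Let $a$ be bounded with compact support. The function $a^\sharp(s,y):=\int\e^{i\xi\cdot y}\,\overline{a(s,\xi)}\,\mu(\d\xi)$ is then real and bounded, and $D_au_n(r,z)=\iint A_n(r,z;s,y)a^\sharp(s,y)\,\d s\,\d y$. We showed above that the stochastic integral in $A_{n+1}$ has $L^2(\P)$ norm at most $C_0\e^{\beta t}\p_{t-s}(x-y)$, which is integrable in $(s,y)$. So the stochastic Fubini theorem \cite[Theorem 4.18]{DZ} applies and yields
\[
D_au_{n+1}(t,x)=\iint A_{n+1}(t,x;s,y)\,a^\sharp(s,y)\,\d s\,\d y=\langle\hat A_{n+1}(t,x),a\rangle_\HH.
\]
Such $a$ are dense in $\HH$, so the induction is complete.

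Finally, $u_n(t,x)\to u(t,x)$ in $L^2(\P)$, and the derivatives are bounded in $L^2(\Omega;\HH)$ by \eqref{Dbound}. Hence $u(t,x)\in\DD$ \cite[Lemma 1.2.3]{Nualart}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Poincare}]
By mollification we may assume $g_j\in C^1(\R)$. By \eqref{un}, it is enough to bound, uniformly in $n$, the variance of
\[
F_n:=\fint_{[0,N]^d}\psi(x)\prod_{j=1}^kg_j(u_n(t,x+z^j))\,\d x,
\]
where $\psi(x)$ is $\cos(\zeta\cdot x)$ or $\sin(\zeta\cdot x)$. The chain rule gives $DF_n=\sum_{j\le k}\hat\Phi_j$, where
\[
\Phi_j(s,y):=\fint_{[0,N]^d}\psi(x)\,g_j'(u_n(t,x+z^j))\prod_{l\ne j}g_l(u_n(t,x+z^l))\,A_n(t,x+z^j;s,y)\,\d x.
\]
We have $|g_j'|\le1$, $|g_l(v)|\le|v|$, and $N^{-d}\bm1_{[0,N]^d}\le(2\pi\e)^{d/2}\p_{N^2}$. Apply H\"older's inequality, together with \eqref{un} and \eqref{An} for the exponent $2k$. For $s<t\le T$ this gives
\[
\|\Phi_j(s,y)\|_2\lesssim\int\p_{N^2}(x)\,\p_{t-s}(x+z^j-y)\,\d x=\p_{N^2+t-s}(y-z^j).
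\]
By the Poincar\'e inequality, \eqref{sieve:k}, and Lemma \ref{lem:kappa},
\[
\Var(F_n)\le\E\|DF_n\|_\HH^2\lesssim\int_0^t\kappa(N^2+t-s)\,\d s\le T\kappa(N^2)\lesssim\M(1/N).
\]
This proves \eqref{eq:Poincare}.

The variance in \eqref{eq:lower} equals $\int|\fint_{[0,N]^d}\e^{i(\xi-\zeta)\cdot x}\d x|^2\,\nu_t(\d\xi)$. The integrand is at least $(2\sin\frac12)^{2d}$ on $\B_{1/N}(\zeta)$. Now apply Lemma \ref{lem:first}, noting that $w_t$ is bounded below on $\B_{R+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Theorem \ref{th:exist} provides the unique solution and shows that it is covariant, hence stationary. By Lemma \ref{lem:D}, $u(t,0)\in\DD$ for every $t>0$. So Theorem \ref{th:general} gives parts 1--3.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:main}]
If $h\in\mathcal G_p(\R^d)$, then $\int_0^\infty\e^{-s}\int\p_s(x)|f(x)|\,\d x\,\d s<\infty$ by \cite[Lemma 4.1]{CKP}. So \eqref{U} follows from Lemmas \ref{lem:kappa} and \ref{lem:compare}. Also $h\bm1_{\B_1}\in L^1(\R^d)$ and $h\bm1_{\B_1^c}\in L^2(\R^d)$, so $\mu$ has the density $(2\pi)^{-d}|\hat h|^2$. It is then Rajchman by the Riemann--Lebesgue lemma. Part 1 follows.

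If $f\ge0$, then $\M(r)\asymp\mu(\B_r)$, so \eqref{U} and \eqref{Dalang} are equivalent. Letting $r\downarrow0$ shows that $\mu$ has an atom if and only if $\mu\{0\}>0$, as was observed in \cite{CKNP}. Part 2 follows.
\end{proof}

\section{The weak-noise regime}\label{sec:inv}

Define $\mathcal E:=\int_0^\infty\kappa(2s)\,\d s$. If $f\ge0$, then $\mathcal E=\int\|\xi\|^{-2}\mu(\d\xi)$ by Lemma \ref{lem:compare}. For such $f$, the condition
\begin{equation}\label{WN}
\mathcal E<\infty\qquad\text{and}\qquad L^2\mathcal E<1
\end{equation}
is the weak-noise condition of Joseph, Khoshnevisan, Kim, and Mueller \cite{JKKM}, after the time change that turns their $\Delta$ into $\frac12\Delta$. They show that the solution started from a constant $\theta$ converges in law to an invariant measure. They prove that this measure is spatially ergodic under a stronger condition. Their Conjecture 1 states that the stronger condition is not optimal, and that \eqref{WN} is not sufficient. The next theorem shows that \eqref{WN} is sufficient, which disproves the second statement.

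\begin{theorem}
Assume \eqref{WN}, and let $u$ solve the equation in \eqref{SHE} with $u(0)\equiv\theta\in\R$. As $t\to\infty$, the finite-dimensional distributions of $u(t)$ converge to those of a stationary, weakly mixing random field.
\end{theorem}

\begin{proof}
Condition \eqref{WN} implies \eqref{U}, and Theorem \ref{th:exist} holds with $\theta$ in place of $1$. Also $\mu$ has no atoms, because $\kappa(s)\ge\mu\{\lambda\}$ for all $s$ and $\lambda$. By the spectral theorem, every $F\in L^2(\P)$ satisfies
\begin{equation}\label{L2}
\E\int\bigg|\int\e^{i\xi\cdot y}\p_s(y)\,T_yF\,\d y\bigg|^2\mu(\d\xi)
=\iint\e^{-s\|\xi+\lambda\|^2}\mu(\d\xi)\,\nu_F(\d\lambda)\le\kappa(2s)\|F\|_2^2.
\end{equation}
Hence the finite number $m_t:=\sup_{s\le t}\|u(s,0)\|_2$ satisfies $m_t^2\le\theta^2+\mathcal E(|\sigma(0)|+Lm_t)^2$. Since $L^2\mathcal E<1$, it follows that $m_t$ is bounded. So $C:=\sup_t\|\sigma(u(t,0))\|_2^2<\infty$.

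We now use a pull-back construction, as in \cite{GL}. Extend the noise to negative times, and let $u^R$ be the covariant solution started from $\theta$ at time $-R$. Then $u^R(0,\cdot)$ has the law of $u(R)$. The function
\[
\delta(T):=\sup_{R'\ge R\ge T}\|u^{R'}(0,0)-u^R(0,0)\|_2^2
\]
is bounded and nonincreasing. The noise is stationary in time, so $\|u^{R'}(-s,0)-u^R(-s,0)\|_2^2\le\delta(R-s)$ for $0\le s\le R\le R'$. It\^o's isometry and \eqref{L2} therefore give
\[
\|u^{R'}(0,0)-u^R(0,0)\|_2^2\le C\int_R^\infty\kappa(2s)\,\d s+L^2\int_0^R\kappa(2s)\,\delta(R-s)\,\d s.
\]
Let $R\to\infty$. By dominated convergence, $\delta(\infty)\le L^2\mathcal E\,\delta(\infty)$, and so $\delta(\infty)=0$.

Thus $u^R(0,0)$ converges in $L^2(\P)$ to some $F$, and $u^R(0,x)\to T_xF$ for every $x$. The proof of Proposition \ref{pr:Gauss} applies without change to two-sided noise. It shows that $\{T_xF\}$ is weakly mixing.
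\end{proof}

\end{document}
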